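# Poincaré–Verdier duality on tropical manifolds via signed flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gross and Shokrieh that tropical manifolds satisfy Poincaré–Verdier duality over the integers. We encode the multivectors tangent to a Bergman fan as words in signed integers. The increasing words give a basis dual to a basis of the tropical forms, the decreasing words count the Borel–Moore classes, and changing all signs exchanges the two. The proof uses no tropical modifications, no deletion and contraction, and no Orlik–Solomon algebras.

## 1. Introduction

### 1.1. Background

Tropical homology [IKMZ19] attaches bigraded groups to polyhedral spaces. The smooth spaces of the theory are the tropical manifolds, which are locally products of Bergman fans with powers of $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$. They are usually not topological manifolds, but their tropical homology satisfies Poincaré duality. Gross and Shokrieh [GS19] expressed this as a formula for the Verdier dual $\mathscr D(\Omega^p_X)$ of the sheaf of tropical $p$-forms.

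### 1.2. Our contributions

We give a new proof of this formula, which is Theorem D of [GS19], in its full generality.

**Theorem A** (= Theorem 4.1, Corollary 4.2). *On every purely $n$-dimensional tropical manifold $X$ there are natural isomorphisms*
$$\Omega_X^{n-p}[n]\xrightarrow{\ \cong\ }\mathscr D(\Omega^p_X).$$
*Consequently, $H^{BM}_{p,q}(X)\cong H^{n-p,n-q}(X)$ and $H_{p,q}(X)\cong H_c^{n-p,n-q}(X)$.*

The coefficients are integers, points at infinity are allowed, and no global face structure is assumed. The isomorphism is the one constructed in [GS19] (Remark 4.5).

The proof rests on one device. Label each step $F\subsetneq F'$ of a maximal flag of flats by $\min(F'\setminus F)$, and give the label a minus sign if the indicator vector of $F'\setminus F$ is to be used as a wedge factor. This produces a word $w$ and a multivector $v_w$. A computation in rank two removes any descent of $w$ at the cost of passing to lexicographically smaller words. Filtering the local chain complex by words then leaves one homology class for each decreasing word, and the duality comes from $w\mapsto -w$.

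From matroid theory we need only the axioms for flats. From sheaf theory we need only the three standard facts in §2.3. No result of [GS19] is used, and its other theorems are not discussed here.

### 1.3. Related work

Poincaré duality for tropical manifolds was proved over $\mathbb R$ by Jell, Shaw, and Smacka [JSS19], and over $\mathbb Z$, given a global face structure, by Jell, Rau, and Shaw [JRS18, Theorem 5.3]. Both proofs build up a Bergman fan inductively by tropical modifications and track the duality map through long exact sequences. The proof in [GS19] follows the same induction in the derived category. It also relies on an exact sequence of forms from Shaw's thesis, on the uniqueness of balanced weights on a Bergman fan, and on a Künneth formula for Verdier duals. Amini and Piquerez [AP24] extend the method of modifications to quasilinear fans. Our argument replaces the induction and these inputs by a direct computation on each fan.

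The combinatorial ideas have a history of their own. Labelling by minima is the standard shelling of a geometric lattice [Bjö80], and for $p=0$ our filtration is the shelling proof of Folkman's theorem [Fol66]. The filtration follows Priddy's proof that PBW algebras are Koszul [Pri70].

The closest algebraic precedent is the work of Coron [Cor24]. The three identities in Lemma 3.3 are the defining relations of his Gerstenhaber operad of a geometric lattice. He identifies this operad over $\mathbb Q$ with the dual of the Orlik–Solomon algebra and studies it through Gröbner bases and Koszul duality. In view of Zharkov's description of tropical forms [Zha13], Theorem 3.5 can be regarded as an integral, projective form of Koszul self-duality for this operad. We claim no novelty for that mechanism. We have not found it applied to tropical duality before, and the signed labels let us carry it out without operads.

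Finally, Aksnes [Aks23] reduces duality to the injectivity of the cap product and a dimension count, as we do at the end of §3. Lemma 4.4 is a case of the cellular description of Verdier duality [She85, Cur14].

### 1.4. Structure of the paper

Section 2 fixes the definitions. Section 3 contains the combinatorics and proves duality at a cone of a Bergman fan. Section 4 deduces Theorem A.

### Conventions

We write $[d]=\{1,\dots,d\}$ and $A^*=\operatorname{Hom}(A,\mathbb Z)$. Exterior powers of negative degree are zero. References to [GS19] use the numbering of its June 2019 version.

## 2. Tropical manifolds and tropical forms

### 2.1. Tropical linear spaces

Let $M$ be a loopless matroid of rank $d+1$ on $E=\{0,1,\dots,m\}$. We use two properties of its flats. First, a maximal chain of flats contains one flat of each rank. Second, if $F\subsetneq H$ are flats, then the sets $G\setminus F$, for the flats $G\subseteq H$ covering $F$, partition $H\setminus F$.

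Let $N=\mathbb Z^E/\mathbb Z(1,\dots,1)$, with basis $e_1,\dots,e_m$, and put $e_P=\sum_{a\in P}e_a$ for $P\subseteq E$. Thus $e_\emptyset=e_E=0$. A flag of nonempty proper flats $F_1\subsetneq\dots\subsetneq F_q$ determines the $q$-dimensional cone spanned by $e_{F_1},\dots,e_{F_q}$. These cones form the *Bergman fan* [AK06]. Its support is the *tropical linear space* $L_M$, which consists of the classes of those $x\in\mathbb R^E$ all of whose superlevel sets are flats.

We identify a cone $\tau$ with its flag, and write $\operatorname{rk}(\tau)\subseteq[d]$ for the set of ranks of its flats. The letter $\sigma$ always denotes a maximal cone $F_1\subsetneq\dots\subsetneq F_d$. We put $F_0=\emptyset$ and $F_{d+1}=E$, and call the sets $P_i=F_i\setminus F_{i-1}$ the *steps* of $\sigma$.

The $d$ steps that avoid $0$ are disjoint nonempty subsets of $[m]$. Their vectors $e_{P_i}$ therefore form a basis of the lattice $N_\sigma=N\cap\operatorname{span}(\sigma)$. Hence so do the vectors $e_{F_1},\dots,e_{F_d}$, and
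$$\eta_\sigma=e_{F_1}\wedge\dots\wedge e_{F_d}$$
generates $\bigwedge^dN_\sigma$. The *multi-tangent lattices* of a cone $\tau$ are
$$T_p(\tau)=\sum_{\sigma\supseteq\tau}\ \bigwedge\nolimits^pN_\sigma\ \subseteq\ \bigwedge\nolimits^pN .$$

**Lemma 2.1** (Balancing). *If $\dim\rho=d-1$, then $\sum_{\sigma\supseteq\rho}\eta_\sigma=0$.*

*Proof.* Let $i$ be the rank missing from $\rho$, and let $G_1,\dots,G_r$ be the flats strictly between $F_{i-1}$ and $F_{i+1}$. The partition property gives $\sum_l e_{G_l}=e_{F_{i+1}}+(r-1)e_{F_{i-1}}$. Each of $e_{F_{i-1}}$ and $e_{F_{i+1}}$ is either zero or already a factor of every $\eta_\sigma$ in the sum. ∎

### 2.2. Tropical forms

Let $x_1,\dots,x_k$ be the coordinates on $\overline{\mathbb R}^k$. A real-valued function on an open subset of $L_M\times\overline{\mathbb R}^k$ is *affine* if, near each point, it is the sum of a constant, an element of $N^*$, and an integral combination of those $x_j$ that are finite at the point. A *purely $n$-dimensional tropical manifold* is a second-countable Hausdorff space $X$ with a sheaf of functions $\operatorname{Aff}_X$ that is locally isomorphic to open subsets of such models with $d+k=n$.

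Let $\iota\colon X^{\max}\to X$ be the inclusion of the dense open set where $X$ is locally isomorphic to $\mathbb R^n$. Following [GS19], put $\Omega^1_X=\operatorname{Aff}_X/\mathbb R$, and let $\Omega^p_X$ be the image of $\bigwedge^p\Omega^1_X$ in $\iota_*\iota^{-1}\bigwedge^p\Omega^1_X$. In particular, a form is determined by its restriction to $X^{\max}$.

### 2.3. Verdier duals

Let $\mathbb D_X$ be the dualizing complex and $\mathscr D(\mathcal G)=R\mathcal Hom(\mathcal G,\mathbb D_X)$. As in [GS19], define
$$H^{p,q}(X)=H^q(X,\Omega_X^p),\qquad H^{BM}_{p,q}(X)=\mathbb H^{-q}(X,\mathscr D(\Omega^p_X)).$$
The groups $H_c^{p,q}(X)$ and $H_{p,q}(X)$ are their respective versions with compact support.

We use the following facts about sheaves on finite-dimensional locally compact spaces [KS90, Chapters II and III].

* **(V1)** There is an isomorphism $R\Gamma(U,\mathscr D(\mathcal G))\cong R\operatorname{Hom}(R\Gamma_c(U,\mathcal G),\mathbb Z)$, natural in the sheaf $\mathcal G$ and the open set $U$.
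* **(V2)** The dualizing complex of a topological $n$-manifold is $\mathrm{or}[n]$, where $\mathrm{or}$ is the orientation sheaf.
* **(V3)** The stalk of $Rf_!\mathcal G$ at $y$ is $R\Gamma_c(f^{-1}(y),\mathcal G)$.

On $X^{\max}$ the sheaf $\Omega^p_X$ is locally constant with free stalks, so (V2) identifies $\mathscr D(\Omega^p_X)$ there with $\mathcal Hom(\Omega^p_X,\mathrm{or})[n]$. A generator $\eta$ of the top exterior power of the tangent lattice determines an orientation $[\eta]$. The wedge product gives an isomorphism of sheaves on $X^{\max}$,
$$\delta\colon\Omega_X^{n-p}\to\mathcal Hom(\Omega_X^p,\mathrm{or}),\qquad \delta(\omega)(\varphi)=\langle\varphi\wedge\omega,\eta\rangle\,[\eta],$$
which is unchanged when $\eta$ is replaced by $-\eta$.

## 3. Signed flags of flats

### 3.1. Words

**Definition 3.1.** A *word* is a sequence of integers $w=(w_1,\dots,w_{d+1})$ such that $|w_i|=\min P_i$ for the steps $P_1,\dots,P_{d+1}$ of some maximal cone. This cone is unique, because $F_i$ is the closure of $F_{i-1}\cup\{|w_i|\}$, and we denote it by $\sigma_w$. The *degree* of $w$ is its number of negative letters. We put
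$$v_w=\bigwedge_{i\,:\,w_i<0}e_{P_i},\qquad \operatorname{Des}(w)=\{i\in[d]: w_i>w_{i+1}\},$$
with the factors of $v_w$ in order of increasing $i$. The word $w$ is *$\tau$-standard* if $\tau\subseteq\sigma_w$ and $\operatorname{Des}(w)\subseteq\operatorname{rk}(\tau)$. Words are ordered lexicographically.

The letters of a word have distinct absolute values, and exactly one letter is $0$. Hence the $v_w$ with $\sigma_w=\sigma$ and $\deg w=p$ form a basis of $\bigwedge^pN_\sigma$. Moreover, $-w$ is again a word, and
$$\sigma_{-w}=\sigma_w,\qquad \deg(-w)=d-\deg w,\qquad \operatorname{Des}(-w)=[d]\setminus\operatorname{Des}(w).\tag{3.1}$$

**Example 3.2.** The tropical line in $\mathbb R^2$ comes from the uniform matroid of rank $2$ on $\{0,1,2\}$. Its increasing words are $(0,1)$, $(-1,0)$, and $(-2,0)$. Their multivectors $1,e_1,e_2$ form a basis of $T_0(0)\oplus T_1(0)$. The other three words are the negatives of these. The word $(0,-1)$ will account for the fundamental class, and $(1,0)$ and $(2,0)$ for the ordinary Borel–Moore homology $\mathbb Z^2$ of three rays with a common endpoint.

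### 3.2. A basis of the multi-tangent lattices

**Lemma 3.3.** *Suppose that $\tau\subseteq\sigma_w$ and that $w$ is not $\tau$-standard. Then $v_w$ is an integral combination of multivectors $v_{w'}$ with $w'$ $\tau$-standard, $\deg w'=\deg w$, and $w'<w$.*

*Proof.* Choose $i\in\operatorname{Des}(w)\setminus\operatorname{rk}(\tau)$. Let $G_1,\dots,G_r$ be the flats strictly between the members $F_{i-1}$ and $F_{i+1}$ of $\sigma_w$. The sets $Q_l=G_l\setminus F_{i-1}$ partition $F_{i+1}\setminus F_{i-1}$. Number them so that their minima satisfy $c_1<\dots<c_r$, and put $u_l=e_{Q_l}$ and $u=\sum_lu_l$.

Replacing $F_i$ by $G_l$ gives a maximal cone that still contains $\tau$ and differs from $\sigma_w$ at most in steps $i$ and $i+1$. These two steps have vectors $u_l$ and $u-u_l$. Their minima are $(c_1,c_2)$ if $l=1$, and $(c_l,c_1)$ if $l>1$. Let $F_i=G_j$. We rewrite $v_w$ using words that agree with $w$ outside positions $i$ and $i+1$.

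1. *Case $w_i>w_{i+1}\ge0$.* Then $j>1$ and the two letters are $(c_j,c_1)$. Replacing them by $(c_1,c_2)$ does not change $v_w$.

2. *Case $w_i\geq0>w_{i+1}$.* The two steps contribute the factor
$$u-u_j=\sum_{l\ne j}u_l .$$
For $l\ne j$ we have $Q_l\subseteq P_{i+1}$, so $c_l\ge|w_{i+1}|>0$. The summand $u_l$ is therefore contributed by the word through $G_l$ with $w'_i=-c_l$ and $w'_{i+1}\geq0$.

3. *Case $0>w_i>w_{i+1}$.* Then $j=1$ and the two letters are $(-c_1,-c_2)$. Since $\sum_lu_l\wedge(u-u_l)=u\wedge u=0$, their contribution is
$$u_1\wedge(u-u_1)=-\sum_{l>1}u_l\wedge(u-u_l).$$
The terms on the right come from the letters $(-c_l,-c_1)$.

In every case each new word $w'$ has the same degree as $w$ and satisfies $w'_i<w_i$, so $w'<w$. There are finitely many words, and the claim follows by induction on $w$. ∎

**Lemma 3.4.** *The $v_w$ with $w$ $\tau$-standard of degree $p$ form a basis of $T_p(\tau)$, and $T_p(\tau)$ is a direct summand of $\bigwedge^pN$.*

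*Proof.* These multivectors span $T_p(\tau)$ by Lemma 3.3. Let $I(w)\subseteq[m]$ be the set of absolute values of the negative letters of $w$.

We first show that $I(w)$ determines a $\tau$-standard word $w$. Suppose that $w_1,\dots,w_{i-1}$, and hence $F_{i-1}$, are known. Let $H$ be the smallest member of $\tau\cup\{E\}$ strictly containing $F_{i-1}$, and let $h$ be its rank. Then $w_i<\dots<w_h$, and the steps $P_i,\dots,P_h$ partition $D=H\setminus F_{i-1}$. So $w_i=-\max(I(w)\cap D)$ if this intersection is nonempty, and $w_i=\min D$ otherwise.

Now expand $v_w$ in the basis of $\bigwedge^pN$ given by the monomials $e_{a_1}\wedge\dots\wedge e_{a_p}$ with $1\le a_1<\dots<a_p\le m$. The steps are disjoint, so the monomial indexed by $I(w)$ has coefficient $\pm1$. Every other monomial that occurs has a strictly larger sum of indices.

Order the $\tau$-standard words of degree $p$ by the sum of the elements of $I(w)$. The coefficients of the $v_w$ at the monomials indexed by the sets $I(w')$ then form a triangular square matrix with diagonal entries $\pm1$. Thus the $v_w$ are part of a basis of $\bigwedge^pN$. ∎

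### 3.3. Duality at a cone

For a cone $\tau$ and $p\in\mathbb Z$, define a chain complex by
$$C_q(\tau,p)=\bigoplus_{\rho\supseteq\tau,\ \dim\rho=q}T_p(\rho).$$
If $\rho'\supseteq\tau$ is obtained by deleting the $j$-th flat of $\rho$, the corresponding component of $\partial$ is $(-1)^j$ times the inclusion $T_p(\rho)\subseteq T_p(\rho')$. All other components are zero.

Define $\kappa\colon T_{d-p}(\tau)^*\to C_d(\tau,p)=\bigoplus_{\sigma\supseteq\tau}\bigwedge^pN_\sigma$ by
$$\langle\varphi,\kappa(\omega)_\sigma\rangle=\langle\varphi\wedge\omega|_\sigma,\eta_\sigma\rangle\qquad\text{for all }\varphi\in\textstyle\bigwedge^pN_\sigma^* ,$$
where $\omega|_\sigma$ is the restriction of $\omega$ to $\bigwedge^{d-p}N_\sigma$.

**Theorem 3.5.** *The sequence*
$$0\to T_{d-p}(\tau)^*\xrightarrow{\ \kappa\ }C_d(\tau,p)\xrightarrow{\ \partial\ }C_{d-1}(\tau,p)\to\dots\to C_0(\tau,p)\to0$$
*is exact.*

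*Proof.* We first compute the homology of $C=C_\bullet(\tau,p)$. By Lemma 3.4, $C$ has a basis indexed by the pairs of a cone $\rho\supseteq\tau$ and a $\rho$-standard word $w$ of degree $p$. The cone $\rho$ is the subflag of $\sigma_w$ with rank set $S=\operatorname{rk}(\rho)$. So the basis consists of the pairs $(w,S)$ with
$$\deg w=p,\qquad\tau\subseteq\sigma_w,\qquad R_w:=\operatorname{rk}(\tau)\cup\operatorname{Des}(w)\subseteq S\subseteq[d],$$
and $(w,S)$ lies in $C_{|S|}$.

Delete the flat of rank $i\in S\setminus\operatorname{rk}(\tau)$ from $\rho$. If $i\notin\operatorname{Des}(w)$, then $w$ is standard for the smaller cone. Otherwise Lemma 3.3 applies. Therefore
$$\partial(w,S)=\sum_{i\in S\setminus R_w}\pm(w,S\setminus\{i\})\ +\ \text{terms }(w',S')\text{ with }w'<w .$$
The lexicographic order thus filters $C$ by subcomplexes. The graded piece of $w$ has as its basis the sets $S$ between $R_w$ and $[d]$. If some $i\in[d]$ lies outside $R_w$, then pairing $S\setminus\{i\}$ with $S\cup\{i\}$ shows that this piece is the mapping cone of an isomorphism, so it is acyclic. If $R_w=[d]$, the piece is a single copy of $\mathbb Z$ in degree $d$.

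It follows that $H_q(C)=0$ for $q\neq d$, and that the rank of $H_d(C)$ is the number of $w$ with $R_w=[d]$. By (3.1), $R_w=[d]$ holds exactly when $-w$ is $\tau$-standard, and $-w$ has degree $d-p$. Lemma 3.4 now gives
$$\operatorname{rank}H_d(C)=\operatorname{rank}T_{d-p}(\tau).\tag{3.2}$$

Next we show that $\kappa(\omega)$ is a cycle. By Lemma 3.4, $\omega$ extends to an element of $\bigwedge^{d-p}N^*$. Let $\rho\supseteq\tau$ have dimension $d-1$ and missing rank $i$. The $\rho$-component of $\partial\kappa(\omega)$ pairs with $\varphi\in\bigwedge^pN^*$ to give
$$(-1)^i\Big\langle\varphi\wedge\omega,\ \sum_{\sigma\supseteq\rho}\eta_\sigma\Big\rangle ,$$
which is zero by Lemma 2.1.

Finally, the wedge pairing on each $N_\sigma^*$ is perfect. It identifies $\kappa$ with the transpose of the surjection $\bigoplus_{\sigma\supseteq\tau}\bigwedge^{d-p}N_\sigma\to T_{d-p}(\tau)$ of free abelian groups. Hence $\kappa$ is injective with torsion-free cokernel. The subgroup $H_d(C)/\operatorname{im}\kappa$ of this cokernel has rank zero by (3.2), so it vanishes. ∎

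## 4. Integral Poincaré–Verdier duality

### 4.1. The duality theorem

**Theorem 4.1.** *Let $X$ be a purely $n$-dimensional tropical manifold and let $p\in\mathbb Z$. In the derived category there is exactly one morphism*
$$\Omega^{n-p}_X[n]\to\mathscr D(\Omega^p_X)$$
*that restricts to $\delta[n]$ on $X^{\max}$, and it is an isomorphism.*

By uniqueness, this isomorphism is compatible with restriction to open subsets and with isomorphisms of tropical manifolds. We record its consequences before proving it.

**Corollary 4.2.** *There are natural isomorphisms*
$$H^{BM}_{p,q}(X)\cong H^{n-p,n-q}(X),\qquad H_{p,q}(X)\cong H^{n-p,n-q}_c(X),\qquad\mathbb D_X\cong\Omega^n_X[n].$$

*Proof.* Apply $\mathbb H^{-q}$ and $\mathbb H_c^{-q}$ to the isomorphism of Theorem 4.1. The last statement is the case $p=0$. ∎

### 4.2. The local models

Let $L=L_M$ and $Y=L\times\overline{\mathbb R}^k$, with projection $\pi\colon Y\to L$. For $A\subseteq[k]$, put $dx_A=\bigwedge_{j\in A}dx_j$. Let $\mathcal G_A$ be the sheaf obtained by restricting $\pi^{-1}\Omega_L^{p-|A|}$ to the open set where $x_j<\infty$ for all $j\in A$, and extending by zero.

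**Lemma 4.3.** *The sheaf $\Omega^a_L$ is the quotient of the constant sheaf $\bigwedge^aN^*$ whose stalks along $\operatorname{relint}(\rho)$ are $T_a(\rho)^*$. The maps $\varphi\mapsto\varphi\wedge dx_A$ give an isomorphism $\bigoplus_{A\subseteq[k]}\mathcal G_A\cong\Omega^p_Y$.*

*Proof.* Let $z\in Y$ lie over $\operatorname{relint}(\rho)$, and let $J=\{j:x_j(z)<\infty\}$. Every germ of a $p$-form at $z$ can be written as $\sum_{A\subseteq J}\varphi_A\wedge dx_A$ with $\varphi_A\in\bigwedge^{p-|A|}N^*$.

The sets $\operatorname{relint}(\sigma)\times\mathbb R^k$ with $\sigma\supseteq\rho$ all have $z$ in their closure. Near $z$, their union is open and dense in $Y^{\max}$. Their tangent lattices are $N_\sigma\oplus\mathbb Z^k$. So the germ is zero exactly when each $\varphi_A$ vanishes on $T_{p-|A|}(\rho)$.

By Lemma 3.4, the restriction $\bigwedge^aN^*\to T_a(\rho)^*$ is surjective. The case $k=0$ now gives the first claim, and the general case gives the second. ∎

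Fix a cone $\tau$ and a point $y\in\operatorname{relint}(\tau)$. Let $t\in\mathbb R$, and let $B$ be an open ball around $y$ small enough to meet only cones containing $\tau$. Put
$$U=(L\cap B)\times(t,\infty]^k,\qquad W=(L\cap B)\times(t,\infty)^k .$$
The set $W$ is the disjoint union of the convex open cells
$$W_\rho=(\operatorname{relint}(\rho)\cap B)\times(t,\infty)^k,\qquad\rho\supseteq\tau .$$
We orient $W_\rho$ by the generators $e_F$ of $\rho$ in increasing order, followed by the coordinate vectors of $\mathbb R^k$. Let $W^\circ$ be the union of the top-dimensional cells $W_\sigma$.

**Lemma 4.4.** *For $\mathcal G=\pi^{-1}\Omega^a_L$ we have*
$$\mathbb H^{-q-k}(W,\mathscr D(\mathcal G))\cong H_q(C_\bullet(\tau,a)).$$
*For $q=d$, restriction from $W$ to $W^\circ$ is the inclusion of the cycles into $C_d(\tau,a)$.*

*Proof.* Filter $\mathcal G|_W$ by its extensions by zero from the open sets $\bigcup_{\dim\rho\ge q}W_\rho$. On a cell $W_\rho$ with $\dim\rho=q$, the sheaf $\mathcal G$ is constant, and
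$$R\Gamma_c(W_\rho,\mathcal G)=T_a(\rho)^*[-q-k].$$
This group is free. So by (V1), the spectral sequence of the filtration that converges to $\mathbb H^*(W,\mathscr D(\mathcal G))$ has a single nonzero row, with terms $C_q(\tau,a)$. Its edge map is restriction to $W^\circ$.

The differential on this row is the transpose of the connecting map in compactly supported cohomology. For a constant sheaf, the connecting map from $W_{\rho'}$ to $W_\rho$ is multiplication by the incidence number. This number is $(-1)^j$ if $\rho'$ omits the $j$-th flat of $\rho$, and zero if $\rho'$ is not a facet of $\rho$. Since $\mathcal G$ is a quotient of a constant sheaf, naturality shows that its connecting map is the incidence number times the restriction $T_a(\rho')^*\to T_a(\rho)^*$. The transpose of this map is $\partial$. ∎

### 4.3. Proof of Theorem 4.1

Let $\mathcal E$ be the cohomology sheaf of $\mathscr D(\Omega^p_X)$ in degree $-n$, and let
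$$\mathcal M=\iota_*\mathcal Hom(\Omega^p_{X^{\max}},\mathrm{or}).$$
Restriction to $X^{\max}$ gives a morphism $r\colon\mathcal E\to\mathcal M$. Forms are determined on $X^{\max}$, so $\delta$ gives a monomorphism $\delta\colon\Omega_X^{n-p}\to\mathcal M$. We claim that

1. the cohomology sheaves of $\mathscr D(\Omega^p_X)$ vanish outside degree $-n$, and
2. $r$ is injective and has the same image as $\delta$.

These claims imply the theorem. By (1), a morphism as in the statement is a morphism of sheaves $f\colon\Omega_X^{n-p}\to\mathcal E$ with $r\circ f=\delta$. By (2), there is exactly one such $f$, and it is an isomorphism.

Both claims can be checked on the stalks at a point $x$ of a model $Y=L\times\overline{\mathbb R}^k$. Let $M'$ be obtained from $M$ by adding a coloop $c$. Its flats are the sets $F$ and $F\cup\{c\}$ with $F$ a flat of $M$, so the description by superlevel sets gives $L_{M'}\cong L_M\times\mathbb R$. We may therefore absorb the finite coordinates of $x$ into $L$, and assume that $x=(y,\infty,\dots,\infty)$ and $n=d+k$. The sets $U$ of §4.2 then form a neighborhood basis of $x$.

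Consider the summands $\mathcal G_A$ of $\Omega^p_Y$ from Lemma 4.3. If some $j\in[k]$ lies outside $A$, then $\mathcal G_A$ is constant along the fibers of the projection of $U$ that forgets $x_j$. These fibers are half-open intervals, which have no compactly supported cohomology with constant coefficients. Hence $R\Gamma_c(U,\mathcal G_A)=0$ by (V3).

The remaining summand $\mathcal G_{[k]}$ is, on $U$, the extension by zero of $\pi^{-1}\Omega_L^{p-k}$ from $W$. So (V1) and Lemma 4.4 give
$$\mathbb H^{-q}(U,\mathscr D(\Omega^p_Y))\cong H_{q-k}(C_\bullet(\tau,p-k)).$$
By Theorem 3.5, this group vanishes unless $q=d+k=n$. This proves (1).

For (2), we restrict to $W^\circ$. The orientations of the cells $W_\sigma$ and the decomposition of Lemma 4.3 identify
$$\mathcal M(W^\circ)=\bigoplus_{A\subseteq[k]}C_d(\tau,p-|A|).$$
By the preceding computation and Lemma 4.4, the map $\mathbb H^{-n}(U,\mathscr D(\Omega^p_Y))\to\mathcal M(W^\circ)$ is injective, and its image is the group of cycles in the summand $A=[k]$. Since $d-(p-k)=n-p$, Theorem 3.5 identifies this image with $\kappa(T_{n-p}(\tau)^*)$.

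On the other hand, let $\omega\in\bigwedge^{n-p}N^*$, viewed as a form on $U$. It involves no $dx_j$. So on $W_\sigma$ the functional $\delta(\omega)$ kills $\varphi\wedge dx_A$ for $A\ne[k]$, and it sends $\varphi\wedge dx_{[k]}$ to
$$(-1)^{k(n-p)}\langle\varphi\wedge\omega,\eta_\sigma\rangle .$$
In other words, $\delta(\omega)|_{W^\circ}=\pm\kappa(\omega|_{T_{n-p}(\tau)})$. By Lemma 3.4, every element of $T_{n-p}(\tau)^*$ is the restriction of such an $\omega$.

The restriction $\mathcal M(U)\to\mathcal M(W^\circ)$ is injective, because $W^\circ$ is dense in $U\cap Y^{\max}$ and $\mathcal M$ is locally constant there. We conclude that
$$\mathbb H^{-n}(U,\mathscr D(\Omega^p_Y))\to\mathcal M(U)$$
is injective with image $\delta(\bigwedge^{n-p}N^*)$.

All the coordinates $x_j$ are infinite at $x$, so $\bigwedge^{n-p}N^*$ surjects onto the stalk $\Omega^{n-p}_{Y,x}$. Taking the direct limit over $U$ shows that $r_x$ is injective with the same image as $\delta_x$. This proves (2) and completes the proof. ∎

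**Remark 4.5.** The morphism in [GS19, Theorem 6.2] is built from the wedge product and the fundamental cycle with all weights equal to $1$. Over $X^{\max}$ it is $\delta[n]$, provided the same convention is used for the orientation $[\eta]$. By the uniqueness in Theorem 4.1, it is the isomorphism obtained here.
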